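# Non-Abelian Dirac oscillator in an arbitrary uniform Yang–Mills background: exact quantization and level counting

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the spectrum of the planar Dirac oscillator in an arbitrary constant gauge connection, in any unitary representation of dimension $N$, with or without Pauli terms. The finite-block solution known for an isotropic SU(2) doublet is unavailable in this generality. We replace it by an entire $N\times N$ matrix whose determinant vanishes exactly at the levels, to the order of their multiplicity. Outside an explicit energy window, the secular equation requires a path-ordered exponential around a circle to have eigenvalue one. We prove that this matrix preserves a positive Hermitian form and that its eigenphases cross zero in one direction only. This yields an exact level-counting formula, whose remainder is at most $N/2$ at every coupling strength. For minimal coupling, each level outside the window lies in an interval that is narrower than one Landau spacing and independent of the spatial potentials. The constants are attained, and the window cannot be shrunk by any fixed factor.

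## 1 Introduction

The Dirac oscillator [1] is one of the few relativistic bound-state problems that can be solved completely. In the plane it is equivalent to a Jaynes–Cummings model [2]. A constant non-Abelian connection keeps the Hamiltonian linear in the ladder operators, but couples them to internal matrices that do not commute.

Building on Ref. [3], Boumali [4] solved this problem for an SU(2) doublet in the two-parameter background of Dossa and Avossevou [5]. That background is invariant under a combined spatial and internal rotation. The resulting conserved charge splits the Hamiltonian into blocks of size at most four. The solvable nonrelativistic backgrounds of Refs. [6,7] rest on the same mechanism. An arbitrarily small anisotropy removes it.

Without this charge the problem resembles the quantum Rabi model. Transcendental secular functions are known for that model and several of its variants [8–10], and its spectrum has been related to the monodromy at infinity [11,12]. Matrix quantization rules for multiband Landau levels are known as semiclassical approximations [13,14]. The closest exact counting result known to us is due to Batchelor and Li [15]. For the standard two-level Rabi model above an explicit threshold, they fix the number of levels of each parity below each integer baseline to within one. Such counting rules can fail at lower energies [15,16].

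Here we treat every constant background and every $N$, with no symmetry assumption. The main result is an exact matrix quantization rule with a counting formula valid at all real energies outside a finite window. We use the Laplace duality of rank-one differential systems [17] and, as in the theory of hypergeometric monodromy [18], an invariant Hermitian form. The new step is to construct this form for the Dirac problem and to prove that it is positive.

Section 2 defines the model. Section 3 gives the secular equation at all energies, and Sec. 4 gives the quantization rule and the level bounds. Section 5 treats particular backgrounds. Appendices A–C contain the proofs.

## 2 Model, conventions, and level labels

We follow the conventions of Ref. [4], with $\hbar=c=1$ and $\Omega=m\omega+eB/2>0$. Let $\mathcal A_\mu=gA^a_\mu T^a$ be arbitrary constant Hermitian $N\times N$ matrices. The minimally coupled Hamiltonian is

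$$
H=\sigma^1(\Pi_1+\mathcal A_1)-\sigma^2(\Pi_2+\mathcal A_2)+m\sigma^3+\mathcal A_0,\qquad [\Pi_1,\Pi_2]=-2i\Omega. \tag{2.1}
$$

Put $\Pi_1-i\Pi_2=2\sqrt\Omega\,b$, so that $[b,b^\dagger]=1$. Multiplicities are counted within one guiding-centre sector. Unless $\Omega$ is displayed, we use energy units with $2\sqrt\Omega=1$. Then

$$
H=H_0+V,\qquad H_0=\begin{pmatrix}0&b^\dagger\\ b&0\end{pmatrix},\qquad V=\begin{pmatrix}P&M^\dagger\\ M&S\end{pmatrix}, \tag{2.2}
$$

where $P=\mathcal A_0+m$, $S=\mathcal A_0-m$ and $M=\mathcal A_1-i\mathcal A_2$.

From now on $V$ is **any** constant Hermitian $2N\times2N$ matrix. Pauli terms are therefore included. Denote the smallest and largest eigenvalues of $V$ by $\mu_-$ and $\mu_+$, and define

$$
X=E-P,\qquad Y=E-S,\qquad \Lambda(E)=\operatorname{tr}XY. \tag{2.3}
$$

The quadratic polynomial $\Lambda$ does not involve $M$.

The operator $H_0$ has compact resolvent. Its eigenvalues are $0$ and $\pm\sqrt n$ for $n\ge1$, each of multiplicity $N$. The eigenvalues of $H_0+sV$ form analytic branches with slopes bounded by $\|V\|$ [19, Ch. VII]. They can thus be listed, with multiplicity, as continuous functions $E_\ell(s)$ that are nondecreasing in $\ell\in\mathbb Z$. We fix the labels by $E_1(0)=\dots=E_N(0)=0$ and set

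$$
E_\ell=E_\ell(1),\qquad \mathcal N(E)=\max\{\ell:E_\ell\le E\}. \tag{2.4}
$$

## 3 Exact first-order spectrum

### 3.1 Bargmann system and monodromy

In the Bargmann representation [20], states are entire functions, $b^\dagger=z$, $b=\partial_z$, and $\langle z^n,z^{n'}\rangle=n!\,\delta_{nn'}$. For a spinor $f=(u,v)$ the eigenvalue equation is

$$
u'+Mu=Yv,\qquad (z+M^\dagger)v=Xu. \tag{3.1}
$$

If $M$ is invertible, there is no nonzero polynomial solution. Indeed, the second equation would give $v=0$ or $\deg v<\deg u$, and the first would then force $M$ to annihilate the leading coefficient of $u$. No eigenvector is then a finite combination of number states.

For $|z|>\|M\|$ we can eliminate $v$:

$$
u'=A(z)u,\qquad A(z)=-M+Y(z+M^\dagger)^{-1}X. \tag{3.2}
$$

Fix $R>\|M\|$, and let $\mathcal S$ be the universal cover of $\{|z|>\|M\|\}$. Let $\Phi$ be the fundamental matrix of Eq. (3.2) on $\mathcal S$ with $\Phi(R)=1$, and put $\Xi=(z+M^\dagger)^{-1}X\Phi$. The solutions of Eq. (3.1) on $\mathcal S$ are the pairs $(\Phi c,\Xi c)$ with $c\in\mathbb C^N$.

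The monodromy is defined by $\Phi(ze^{2\pi i})=\Phi(z)U$. Thus

$$
U(E)=\mathcal P\exp\oint_{|z|=R}A(z)\,dz,\qquad \det U(E)=e^{2\pi i\Lambda(E)}. \tag{3.3}
$$

The determinant follows from Liouville's formula and $\oint(z+M^\dagger)^{-1}dz=2\pi i$. The Dyson series for $U$ converges for all parameters, and its conjugacy class does not depend on $R$.

### 3.2 Secular equation at all energies

Let the contour $\mathcal C_+$ run from $+\infty$ to $R$ at $\arg z=0$, once counterclockwise around $|z|=R$, and back to $+\infty$ at $\arg z=2\pi$. Define

$$
G(E)=\frac1{2\pi i}\int_{\mathcal C_+}e^{-Rz}\,\Xi(z)\,dz. \tag{3.4}
$$

**Theorem 1.** *The matrix $G$ is entire in $E$. The map $c\mapsto(\Phi c,\Xi c)$ is an isomorphism from $\ker G(E)$ onto $\ker(H-E)$. The levels of $H$ are exactly the roots of $\det G(E)=0$, and the order of each root equals the multiplicity of the level.*

The proof is in Appendix A. It requires no separate treatment of exceptional levels, and $M$ may be singular or nondiagonalizable.

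For $N=1$ and $M=0$, Hankel's formula gives $G=Xe^{i\pi\Lambda}R^{-2\Lambda}/\Gamma(1-\Lambda)$. Its zeros are the unpaired level $X=0$ and the ladder $\Lambda=1,2,\dots$, as they should be.

Theorem 1 has three immediate consequences.

- Every multiplicity is at most $N$.
- An $N$-fold level has $U=1$, so it can occur only where $\Lambda(E)$ is an integer.
- If $P=m$, then $G(m)=0$. Applying this along the path $sV$ shows that $E_1=\dots=E_N=m$.

## 4 Quantization rule and level counting

### 4.1 Unitary monodromy and the counting formula

**Theorem 2.** *Let $E$ be real and outside $[\mu_-,\mu_+]$.*

*(a) The multiplicity of $E$ as a level is $\dim\ker(U(E)-1)$. In particular, the levels in this range are the solutions of*

$$
\det\bigl(U(E)-1\bigr)=0. \tag{4.1}
$$

*(b) The matrix $U(E)$ is similar to a unitary matrix.*

*(c) Write the eigenvalues of $U(E)$ as $e^{2\pi i\vartheta_a(E)}$ with $0\le\vartheta_a<1$. For $E>\mu_+$,*

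$$
\boxed{\ \mathcal N(E)=\Lambda(E)+N-\sum_{a=1}^N\vartheta_a(E)\ } \tag{4.2}
$$

Appendices B and C prove the theorem for $E>\mu_+$. The range $E<\mu_-$ follows by reflection. The operator $-\sigma^3H\sigma^3$ has the form (2.2) with $(P,S,M)$ replaced by $(-P,-S,M)$, and its $\ell$th level is $-E_{N+1-\ell}$. At energy $-E$ it has the same $A$, $U$ and $\Lambda$ as $H$ has at $E$.

Equation (4.2) implies

$$
\bigl|\mathcal N(E)-\Lambda(E)-\tfrac N2\bigr|\le\tfrac N2,\qquad E>\mu_+. \tag{4.3}
$$

There is also a version that needs no labels. For $E'<\mu_-$ and $E>\mu_+$, the reflection gives

$$
\#\{\ell:E'\le E_\ell\le E\}=\Lambda(E)+\Lambda(E')+N-\sum_a\bigl[\vartheta_a(E)+\vartheta_a(E')\bigr]. \tag{4.4}
$$

The count thus differs from $\Lambda(E)+\Lambda(E')$ by at most $N$, however many levels lie inside the window.

### 4.2 Bounds on individual levels

Let a level above $\mu_+$ have multiplicity $d$ and labels $\ell_1,\dots,\ell_2$. At this energy $\mathcal N=\ell_2$, and exactly $d$ of the phases vanish. Equation (4.2) becomes $\Lambda=\ell_2-N+\sum_a\vartheta_a$ with $0\le\sum_a\vartheta_a\le N-d$. Hence $\ell_2-N\le\Lambda\le\ell_1-1$. Together with the reflection, this proves

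$$
\begin{aligned}
\ell-N&\le\Lambda(E_\ell)\le\ell-1 &&\text{if }E_\ell>\mu_+,\\
1-\ell&\le\Lambda(E_\ell)\le N-\ell &&\text{if }E_\ell<\mu_-.
\end{aligned}\tag{4.5}
$$

All these inequalities are strict unless $d=N$.

For comparison, bounded perturbation theory gives only $|E_\ell-E_\ell(0)|\le\|V\|$. At large $\ell$ that interval contains of order $\|V\|\sqrt{\ell/N}$ Landau levels. Consecutive Landau levels of $H_0$ differ by $N$ in $\Lambda$, so the interval (4.5) is narrower than a single spacing.

### 4.3 Optimality of the constants and of the threshold

At $V=0$ the level $\sqrt n$ has $\Lambda=Nn$ and labels $Nn+1,\dots,Nn+N$. It attains both bounds in the first line of Eq. (4.5), and it saturates Eq. (4.3).

To test the threshold, take the doublet of Ref. [4] with $P=S=0$ and $M=-ikT^-$, where $k>0$. Then $\mu_+=k$, $\Lambda=2E^2$ and $E_1=E_2=0$. The levels in the block $q\ge1$ are the roots of

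$$
(E^2-q)(E^2-q-1)-k^2E^2=0. \tag{4.6}
$$

Let $0<E<k$. Every integer $q$ with $1\le q\le E^2+kE-\frac12$ satisfies $|q+\frac12-E^2|\le kE$. The left side of Eq. (4.6) is then negative at $E$ and positive at zero energy, so this block has a level in $(0,E)$. It follows that

$$
\mathcal N(\theta k)-\Lambda(\theta k)\ge\theta(1-\theta)k^2,\qquad 0<\theta<1. \tag{4.7}
$$

No bound depending only on $N$ can therefore hold if $\mu_+$ is replaced by $\theta\mu_+$.

## 5 Particular backgrounds

### 5.1 Minimal coupling and the general doublet

For minimal coupling with $\operatorname{tr}\mathcal A_0=0$, restoring $\Omega$ in Eq. (4.5) gives

$$
\frac{\ell-N}{N}\le\frac{E_\ell^2-m^2+N^{-1}\operatorname{tr}\mathcal A_0^2}{4\Omega}\le\frac{\ell-1}{N},\qquad E_\ell>\mu_+. \tag{5.1}
$$

The spatial potentials enter only through the threshold. When $\mathcal A_0=0$, that threshold is $\mu_+=(m^2+\|\mathcal A_1-i\mathcal A_2\|^2)^{1/2}$.

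For an SU(2) doublet with all nine amplitudes $A_\mu^a$ arbitrary,

$$
2\Omega(\ell-2)\le E_\ell^2-m^2+\tfrac14g^2A_0^aA_0^a\le2\Omega(\ell-1),\qquad E_\ell>\mu_+. \tag{5.2}
$$

Successive levels occupy successive cells. A level touches a cell boundary if and only if it is doubly degenerate.

The simplest background not covered by Ref. [4] is $\mathcal A_1=-g\beta_1T^2$, $\mathcal A_2=g\beta_2T^1$. Here $\det M$ is proportional to $\beta_1^2-\beta_2^2$. By Sec. 3.1, any anisotropy destroys the finite blocks of number states, while Eq. (5.2) persists.

### 5.2 Isotropic background with arbitrary isospin

Take $M=-ikT^-$, $P=2rT^3+m$ and $S=2rT^3-m$ in the isospin-$j$ representation. The substitution $u=z^{-T^3}y$ turns Eq. (3.2) into $zy'=\mathcal Ry$, where

$$
\mathcal R(E)=T^3-M+Y(1+M^\dagger)^{-1}X. \tag{5.3}
$$

Thus $U$ is similar to $(-1)^{2j}e^{2\pi i\mathcal R}$. Outside the window, $\mathcal R$ has real eigenvalues, and the levels are the solutions of $\det(\mathcal R-\nu)=0$ with $\nu\in j+\mathbb Z$.

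For $j=\frac12$ and $\nu=q+\frac12$ this equation reads

$$
\bigl[(E-r)^2-m^2-q\bigr]\bigl[(E+r)^2-m^2-q-1\bigr]=k^2(E-r+m)(E+r-m). \tag{5.4}
$$

This is the quartic of Ref. [4].

### 5.3 Second-order operators

Let $C$ be any $N\times N$ matrix and let $Z$ be Hermitian. The operator

$$
h=b^\dagger b+Cb^\dagger+C^\dagger b+Z \tag{5.5}
$$

describes a nonrelativistic particle in a uniform magnetic field and any constant connection. It is also the general multilevel Rabi Hamiltonian. Appendix C.3 shows that, for every $\epsilon>\max\operatorname{spec}Z$,

$$
0<\#\{\text{levels of }h\le\epsilon\}-\operatorname{tr}(\epsilon-Z+C^\dagger C)\le N. \tag{5.6}
$$

For the standard Rabi model the threshold coincides with that of Ref. [15], whose count at the baselines also resolves parity. The content of Eq. (5.6) is that neither two levels nor a symmetry is needed.

## 6 Conclusion

The spectrum of the planar Dirac oscillator in any uniform gauge background is the zero set of one entire $N\times N$ determinant. Outside the window $[\mu_-,\mu_+]$ it obeys an exact quantization rule with unitary monodromy. The product of the monodromy eigenvalues is elementary and independent of $M$. This fixes the level count to within $N/2$ and confines each level to less than one Landau spacing.

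The matrices $G$ and $U$ are given by convergent integrals and series, and we claim no elementary formula for them in general. Inside the window the secular equation remains exact, but the two-sided level bounds can fail, as Eq. (4.7) shows.

## Appendix A. Hankel transform and the secular equation

### A.1 Growth and inversion

We have $\|A(z)\|\le\|M\|+\|X\|\|Y\|/(|z|-\|M\|)$. Gronwall's inequality along rays shows that every solution of Eq. (3.1) obeys

$$
\|f(z)\|\le C_1|z|^{C_2}e^{\|M\||z|} \tag{A.1}
$$

for $|z|\ge R$ and bounded $\arg z$. The constants are locally uniform in all parameters. By Cauchy's estimate, a bound of the same form holds for $\partial_Ef$. In particular, $G$ is entire.

An entire function obeying Eq. (A.1) has exponential type, so it lies in the domain of every polynomial in $b$ and $b^\dagger$. Eigenvectors of $H$ are therefore the same as entire solutions of Eq. (3.1).

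For $f$ holomorphic on $\mathcal S$ and obeying Eq. (A.1), put

$$
\hat f(w)=\int_{\mathcal C_+}e^{-wz}f(z)\,dz,\qquad w>\|M\|. \tag{A.2}
$$

**Lemma.** *The transform $\hat f$ vanishes for all $w\ge R$ if and only if $f$ is single valued and extends to an entire function.*

*Proof.* If $f$ is entire, the two rays cancel and the circle contributes zero.

Conversely, deform $\mathcal C_+$ into the boundary of

$$
\mathcal D=\{|z|<R\}\cup\{\operatorname{Re}z>0,\ |\operatorname{Im}z|<R\},
$$

using the branch $0<\arg z<2\pi$. Define

$$
F(\zeta)=\frac1{2\pi i}\int_{\partial\mathcal D}\frac{e^{-Rz}f(z)}{z-\zeta}\,dz.
$$

For $\operatorname{Re}\zeta<-R$, insert $(z-\zeta)^{-1}=\int_0^\infty e^{-t(z-\zeta)}dt$. This gives

$$
2\pi iF(\zeta)=\int_0^\infty e^{t\zeta}\hat f(R+t)\,dt=0.
$$

Hence $F$ vanishes on the whole connected exterior of $\mathcal D$. By the Plemelj jump formula, its interior boundary value is $e^{-R\zeta}f(\zeta)$. Thus $e^{R\zeta}F$ continues $f$ holomorphically through $\mathcal D$. The resulting entire function agrees with $f$ on an open subset of $\mathcal S$, and so on all of $\mathcal S$. ∎

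### A.2 The dual system

Let $(u,v)=(\Phi c,\Xi c)$. Integration by parts shows that $(q,p)=(\hat u,\hat v)$ satisfies

$$
(w+M)q=Yp,\qquad p'=M^\dagger p-Xq. \tag{A.3}
$$

For $|w|>\|M\|$ this is a first-order system for $p$. Let $\Psi$ be its fundamental matrix on $\mathcal S$ with $\Psi(R)=1$, and put $\Theta=(w+M)^{-1}Y\Psi$. Both matrices obey Eq. (A.1). Since $\hat v(R)=2\pi iGc$,

$$
(\hat u,\hat v)=2\pi i\,(\Theta Gc,\ \Psi Gc). \tag{A.4}
$$

By the lemma, $(u,v)$ is entire if and only if $Gc=0$. This proves the isomorphism in Theorem 1.

### A.3 Multiplicities

Let $E_*$ be a level of multiplicity $d$. The zero of $\det G$ at $E_*$ has order exactly $d$ provided $G'(E_*)$ maps no nonzero vector of $\ker G(E_*)$ into the range of $G(E_*)$.

Suppose this condition fails. Then there is a family $c(E)=c_0+(E-E_*)c_1$ with $c_0\ne0$ and $G(E)c(E)=O((E-E_*)^2)$. Put $f(E)=(\Phi c(E),\Xi c(E))$. By Eq. (A.4) and the lemma, both $f$ and $\partial_Ef$ are entire at $E_*$.

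Differentiating Eq. (3.1) gives $(H-E_*)\partial_Ef=f$. Self-adjointness then yields

$$
\|f\|^2=\langle(H-E_*)f,\partial_Ef\rangle=0,
$$

contradicting $c_0\ne0$. This completes the proof of Theorem 1.

## Appendix B. The invariant Hermitian form

Throughout this appendix $E$ is real and

$$
W=E-V=\begin{pmatrix}X&-M^\dagger\\-M&Y\end{pmatrix}>0. \tag{B.1}
$$

This is the condition $E>\mu_+$. All the matrices below depend only on $W$ and $R$.

### B.1 Absence of entire dual solutions

Suppose $\chi=(q,p)$ is an entire solution of Eq. (A.3). It has exponential type, and Eq. (A.3) states that $W\chi=(-bp,\ b^\dagger q)$. Therefore

$$
\langle\chi,W\chi\rangle=-\langle q,bp\rangle+\overline{\langle q,bp\rangle}. \tag{B.2}
$$

The left side is real and the right side is imaginary. Since $W>0$, we conclude that $\chi=0$.

Now suppose $Uc=c$. Then $(\Phi c,\Xi c)$ is single valued, and its transform reduces to an integral over the circle. That integral is entire in $w$ and solves Eq. (A.3), so it vanishes. Hence $Gc=0$. Conversely, $Gc=0$ makes the solution entire, so $Uc=c$. Thus $\ker(U-1)=\ker G$, which proves Theorem 2(a).

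### B.2 Hermiticity and invariance

Write $F^\sharp(z)=F(\bar z)^\dagger$. Equation (A.3) gives

$$
(\Psi^\sharp)'=\Psi^\sharp M-\Theta^\sharp X,\qquad \Theta^\sharp(z+M^\dagger)=\Psi^\sharp Y. \tag{B.3}
$$

It follows that $(\Psi^\sharp)'=-\Psi^\sharp A$. Consequently

$$
\Psi^\sharp=\Phi^{-1},\qquad \Psi(we^{2\pi i})=\Psi(w)U^\dagger. \tag{B.4}
$$

Let $\mathcal C_-$ run from $\infty e^{-i\pi}$ to $Re^{-i\pi}$, counterclockwise around $|w|=R$, and out to $\infty e^{i\pi}$. Define

$$
K=\frac1{2\pi i}\int_{\mathcal C_-}e^{Rw}\Theta(w)\,dw. \tag{B.5}
$$

Consider the matrix-valued one-form on $\mathcal S\times\mathcal S$

$$
\eta=e^{zw}\bigl[\Psi^\sharp(z)\Theta(w)\,dw+\Theta^\sharp(z)\Psi(w)\,dz\bigr]. \tag{B.6}
$$

It is closed, because Eqs. (A.3) and (B.3) give

$$
\partial_z\bigl(e^{zw}\Psi^\sharp\Theta\bigr)=e^{zw}\bigl(\Psi^\sharp Y\Psi-\Theta^\sharp X\Theta\bigr)=\partial_w\bigl(e^{zw}\Theta^\sharp\Psi\bigr).
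$$

For $0\le\delta\le1$ and $0\le\varphi\le2\pi$, integrate $\eta$ along the path

$$
(z,w)=\bigl(Re^{i\varphi}t^{\delta},\ Re^{-i\varphi}t^{1-\delta}\bigr),\qquad t\in R^{-1}\mathcal C_-. \tag{B.7}
$$

On this path $|z|,|w|\ge R$, $zw=R^2t$ and $|z|+|w|\le R(1+|t|)$. At both ends, Eq. (A.1) bounds the integrand by a power of $|t|$ times $e^{-R(R-\|M\|)|t|}$, uniformly in $\delta$ and $\varphi$. By Stokes' theorem the integral does not depend on these two parameters.

We evaluate $(2\pi i)^{-1}\int\eta$ for three choices.

- At $(\delta,\varphi)=(0,0)$ it equals $K$.
- At $(1,0)$ it equals $(2\pi i)^{-1}\int_{\mathcal C_-}e^{Rz}\Theta^\sharp(z)\,dz$. This is $K^\dagger$, because conjugation reverses $\mathcal C_-$.
- At $(0,2\pi)$ it equals $U^{-1}K(U^\dagger)^{-1}$, by Eq. (B.4).

Therefore

$$
K=K^\dagger,\qquad UKU^\dagger=K. \tag{B.8}
$$

### B.3 Positivity

For $y\in\mathbb C^N$ and $z>\|M\|$, put

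$$
(u,v)(z)=\frac1{2\pi i}\int_{\mathcal C_-}e^{zw}\bigl(\Theta(w)y,\ \Psi(w)y\bigr)\,dw. \tag{B.9}
$$

Integration by parts shows that this pair solves Eq. (3.1), with $u(R)=Ky$.

If $Ky=0$, the pair vanishes identically. The lemma, applied in the variable $we^{i\pi}$, then shows that $(\Theta y,\Psi y)$ is entire. By Appendix B.1, $y=0$. Thus $K$ is invertible.

The set $\{(W,R):W>0,\ R>\|M\|\}$ is convex, and $K$ is continuous, Hermitian and invertible on it. Its signature is therefore constant. At $W=1$ we have $\Psi=R/w$ and $\Theta=R/w^2$, so $K=R^2$. Hence $K>0$ on the whole set.

By Eq. (B.8), $K^{-1/2}UK^{1/2}$ is unitary. This proves Theorem 2(b).

## Appendix C. Derivation of the counting formula

### C.1 Direction of crossing

Let $E_*>\mu_+$ be a level. Choose a basis $f_a=(u_a,v_a)$, $a=1,\dots,d$, of its eigenspace, and put $c_a=u_a(R)$ and $y_a=K^{-1}c_a$. Then $Uc_a=c_a$, and Eq. (B.8) gives $U^\dagger y_a=y_a$.

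By Eq. (B.4), the dual solution $(q_a,p_a)=(\Theta y_a,\Psi y_a)$ is single valued. Its transform (B.9) is then an integral over the circle. This transform solves Eq. (3.1) with $u(R)=c_a$, so it equals $f_a$.

Write $f_a=\sum_nf_{a,n}z^n$. Expanding $e^{zw}$ shows that the Laurent coefficient of $w^{-n-1}$ in $(q_a,p_a)$ is $n!\,f_{a,n}$. Consequently

$$
\frac1{2\pi i}\oint q_a^\sharp u_{a'}\,dz=\langle u_a,u_{a'}\rangle,\qquad \frac1{2\pi i}\oint p_a^\sharp v_{a'}\,dz=\langle v_a,v_{a'}\rangle. \tag{C.1}
$$

Variation of constants gives

$$
\partial_EU=U\oint\Phi^{-1}(\partial_EA)\Phi\,dz,\qquad \partial_EA=(z+M^\dagger)^{-1}X+Y(z+M^\dagger)^{-1}.
$$

Using Eqs. (B.3), (B.4) and (C.1), we obtain

$$
y_a^\dagger(\partial_EU)c_{a'}=\oint\bigl(p_a^\sharp v_{a'}+q_a^\sharp u_{a'}\bigr)dz=2\pi i\,\langle f_a,f_{a'}\rangle. \tag{C.2}
$$

The eigenvalue $1$ of $U(E_*)$ is semisimple, with right eigenvectors $c_a$ and left eigenvectors $y_a^\dagger$. First-order perturbation theory for a semisimple eigenvalue [19, Ch. II] therefore applies. The $d$ eigenvalues of $U(E)$ near $1$ have the form

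$$
1+2\pi i\,\gamma\,(E-E_*)+o(E-E_*),
$$

where $\gamma$ runs over the roots of

$$
\det\bigl[\langle f_a,f_{a'}\rangle-\gamma\,c_a^\dagger K^{-1}c_{a'}\bigr]=0. \tag{C.3}
$$

Both matrices in Eq. (C.3) are positive definite, so every $\gamma$ is positive. All $d$ eigenvalues pass through $1$ counterclockwise as $E$ increases.

### C.2 The integer constant

For $E>\mu_+$ define

$$
I(E)=\mathcal N(E)+\sum_a\vartheta_a(E)-\Lambda(E). \tag{C.4}
$$

By Eq. (3.3), $I$ is an integer. Between levels it is continuous, since no eigenvalue of $U$ equals $1$ there.

At a level of multiplicity $d$, the function $\mathcal N$ jumps by $+d$. By Appendix C.1, the sum of phases jumps by $-d$. Both functions are right-continuous. Hence $I$ is constant on $(\mu_+,\infty)$.

Now replace $V$ by $sV$, with $0\le s\le1$. Given $s_0$, choose $E>\|V\|$ that is not a level of $H_0+s_0V$. For $s$ near $s_0$, the value of $\mathcal N(E)$ is unchanged and the phases vary continuously. Thus $I$ does not depend on $s$.

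At $s=0$ we have $U=e^{2\pi iE^2}$, $\Lambda=NE^2$ and $\mathcal N=N(\lfloor E^2\rfloor+1)$. This gives $I=N$ and proves Eq. (4.2).

### C.3 The second-order case

With $v=(b+C)u$, the equation $hu=\epsilon u$ is Eq. (3.1) for

$$
M=C,\qquad Y=1,\qquad X=\epsilon-Z+C^\dagger C.
$$

By the Schur complement criterion, $W>0$ is equivalent to $\epsilon>\max\operatorname{spec}Z$. Appendix B therefore applies unchanged in this range.

Here $\partial_\epsilon A=Y(z+M^\dagger)^{-1}$. The right side of Eq. (C.2) becomes $2\pi i\langle u_a,u_{a'}\rangle$, and this Gram matrix is again positive definite.

The argument of Appendix C.2, run along the path $(sC,sZ)$, shows that the number of levels not exceeding $\epsilon$ is $\operatorname{tr}X+N-\sum_a\vartheta_a$. Equation (5.6) follows.

## Data availability

The results are analytical. No data or numerical computations were used.

## References

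1. M. Moshinsky and A. Szczepaniak, J. Phys. A **22**, L817 (1989).
2. A. Bermudez, M. A. Martin-Delgado and E. Solano, Phys. Rev. A **76**, 041801 (2007).
3. A. Boumali and S. Garrah, *Non-Abelian extensions of the Dirac oscillator: a theoretical approach*, arXiv:2504.08978.
4. A. Boumali, *Non-Abelian Dirac oscillator in a uniform Yang–Mills background: exact spectrum and spin–isospin mixing*, arXiv:2605.30403.
5. F. A. Dossa and G. Y. H. Avossevou, J. Math. Phys. **61**, 022302 (2020).
6. B. Estienne, S. Haaker and K. Schoutens, *Particles in non-Abelian gauge potentials: Landau problem and insertion of non-Abelian flux*, arXiv:1102.0176.
7. M. Burrello and A. Trombettoni, *Ultracold atoms in U(2) non-Abelian gauge potentials preserving the Landau levels*, arXiv:1108.0839.
8. D. Braak, Phys. Rev. Lett. **107**, 100401 (2011).
9. M. Tomka, O. El Araby, M. Pletyukhov and V. Gritsev, *Exceptional and regular spectra of a generalized Rabi model*, arXiv:1307.7876.
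10. A. J. Maciejewski, M. Przybylska and T. Stachowiak, *Analytical method of spectra calculations in the Bargmann representation*, arXiv:1410.8610.
11. M. Szopa, G. Mys and A. Ceulemans, *The canonical form of the Rabi Hamiltonian*, arXiv:quant-ph/9606035.
12. B. Carneiro da Cunha, M. Carvalho de Almeida and A. Rabelo de Queiroz, *On the existence of monodromies for the Rabi model*, arXiv:1508.01342.
13. T. Li, B. Horovitz and O. P. Sushkov, *Semiclassical Landau quantization of spin-orbit coupled systems*, arXiv:1603.07450.
14. C. Wang, W. Duan, L. Glazman and A. Alexandradinata, *Landau quantization of nearly degenerate bands, and full symmetry classification of avoided Landau-level crossings*, arXiv:1810.01908.
15. M. T. Batchelor and Z.-M. Li, *Spectral rigidity beyond Braak's conjecture in the quantum Rabi model*, arXiv:2611.38075.
16. A. Lanuza, *Universal spectral bounds for the quantum Rabi model: reformulating Braak's conjecture*, arXiv:2503.15572.
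17. W. Balser, W. B. Jurkat and D. A. Lutz, SIAM J. Math. Anal. **12**, 691 (1981).
18. F. Beukers and G. Heckman, Invent. Math. **95**, 325 (1989).
19. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).
20. V. Bargmann, Commun. Pure Appl. Math. **14**, 187 (1961).
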